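\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}

\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[2]{|#1\rangle\!\langle #2|}
\newcommand{\id}{\mathds{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bX}{\mathbb{X}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bB}{\mathbf{B}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\title{A Short Proof of Stability for Parent Hamiltonians\\ of Matrix Product States}
\author{Claude}
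\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This article gives a short proof of a theorem of Szehr and Wolf. A weak finite-range perturbation of the parent Hamiltonian of an injective matrix product state has a unique gapped ground state, which has a thermodynamic limit, clusters exponentially and depends analytically on the perturbation. The original proof rests on Yarotsky's theory of relatively bounded perturbations. We replace its main estimate by a Chernoff bound for the Dyson series, and we obtain all four conclusions from one locality inequality. The proof uses no resolvent expansion, no spectral flow and no prior knowledge that the unperturbed Hamiltonian is uniformly gapped.
\end{abstract}

\tableofcontents

\section{Introduction}

The aim of this article is to explain, by elementary means, why the parent Hamiltonian of a matrix product state (MPS) stays in its phase when a weak local interaction is added. Ordinary perturbation theory does not settle this, because the norm of the added interaction grows with the length of the chain.

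Parent Hamiltonians were introduced by Fannes, Nachtergaele and Werner~\cite{FNW} as a generalization of the AKLT chain~\cite{AKLT}. Their stability was proved by Yarotsky~\cite{YAR} for the AKLT chain and by Szehr and Wolf~\cite{SW} for all injective MPS. Both papers write the blocked Hamiltonian as a relatively bounded perturbation of a classical one and then apply \cite[Theorem~2]{YAR}. The relative bound is close to one, so this perturbation is not small, and most of the difficulty lies in the cited theorem. Its proof expands the semigroup over triples of subsets and combines three different bounds on the terms. One of them needs a resolvent series whose integration contour varies with the order. The general theory of cluster expansions then gives the conclusions.

A second route is the stability theorem of Michalakis and Zwolak~\cite{MZ}, which applies to MPS by~\cite{CMPS}; see also~\cite{BH,NSY}. It uses Lieb--Robinson bounds, the spectral flow, local topological order and a lower bound on local gaps~\cite{Nac}. It covers many more models, but it does not give analyticity of the ground state. There are also iterative block-diagonalization schemes, for perturbations of non-interacting spins~\cite{DRS} and of the AKLT chain~\cite{DFPR}.

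Here we prove the theorem of~\cite{SW} with all four of its conclusions, importing only three basic facts about MPS. The new step is the following. We assign a cost to each history in the Dyson series. Frustration freeness forces a history that visits many space-time cells to have a large cost. On the other hand, weighting histories by $e^{\zeta\cdot\mathrm{cost}}$ only changes three coefficients of the Hamiltonian, so a single operator inequality bounds the weighted sum. A Chernoff bound for complex measures then shows that expensive histories contribute little.

The framework around this step is not ours. The normal form in Lemma~\ref{lem:normal} is essentially that of~\cite{SW}, which builds on~\cite{YAR,RG}; we derive it more directly. Space-time polymers for quantum spin systems appear in~\cite{KT,BKU,DFF,YAR}. Yarotsky already combines inclusion--exclusion with complex couplings to treat small terms, and he uses the fact that many interaction terms are needed to move an excitation out of a large block. Further credits accompany the lemmas.

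\section{Preliminaries}

\subsection{Notation}

Each site of $\bZ$ carries the space $\bC^d$, $d\geq2$. We write $\Lambda$ for an interval of $N$ sites, closed to a ring, and $\|\cdot\|$ for the operator norm. A \emph{perturbation of range $\rho$} is a family $\Phi=(\phi_k)_{k\in\bZ}$, where $\phi_k$ acts on the sites $k,\dots,k+\rho-1$. It need not be translation invariant. We set
\[
\|\Phi\|=\sup_k\|\phi_k\|,\qquad \Phi_\Lambda=\sum_{k\in\Lambda}\phi_k,
\]
where in $\Phi_\Lambda$ the sites are read modulo $N$. Rings are always long enough to support the interaction terms. Constants in $\cO(\cdot)$ depend only on the unperturbed model.

\subsection{Matrix Product States}

Let $A_1,\dots,A_d$ be $D\times D$ matrices. For a word $\mathbf i=(i_1,\dots,i_n)$ put $A_{\mathbf i}=A_{i_1}\cdots A_{i_n}$. The associated MPS on $N$ sites is $\sum_{\mathbf i}\tr(A_{\mathbf i})\ket{\mathbf i}$, summed over words of length $N$. We assume injectivity, named as in~\cite{SW}.

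\medskip
\noindent\textbf{Condition (G1).} There is an $L_0$ such that, for each $n\geq L_0$, the products $A_{\mathbf i}$ of length $n$ span all $D\times D$ matrices.
\medskip

Let $\cG_n\subset(\bC^d)^{\otimes n}$ be the space of vectors $\sum_{\mathbf i}\tr(XA_{\mathbf i})\ket{\mathbf i}$, with $X$ any $D\times D$ matrix, and let $G_n$ be the orthogonal projector onto it. Rescaling the $A_i$ or conjugating them by a common invertible matrix does not change $\cG_n$. Under (G1) this freedom can be used to achieve the following~\cite{FNW,MPS}.

\begin{itemize}
\item[(F1)] There are $\theta\in(0,1)$ and $\Xi=\operatorname{diag}(\xi_1,\dots,\xi_D)>0$ with $\tr\Xi=1$ such that the map $\cT(X)=\sum_iA_iXA_i^\dagger$ satisfies $\cT^n(X)=\tr(\Xi X)\id+\cO(\theta^n\|X\|)$.
\end{itemize}

\subsection{Canonical Parent Hamiltonians}

Fix $L>L_0$, put $h=\id-G_L$, and let $h_k$ be the copy of $h$ on the sites $k,\dots,k+L-1$. The canonical parent Hamiltonians of the ring and of the open chain are
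\[
H_\Lambda=\sum_{k\in\Lambda}h_k,\qquad H_{[1,n]}=\sum_{k=1}^{n-L+1}h_k .
\]
Their kernels are known; see~\cite{FNW} and \cite[Section~4.1, Theorem~10]{MPS}.
\begin{itemize}
\item[(F2)] For $n\geq L$ the kernel of $H_{[1,n]}$ is $\cG_n$.
\item[(F3)] For $N\geq2L_0$ the kernel of $H_\Lambda$ is one-dimensional and is spanned by the MPS.
\end{itemize}
The facts (F1)--(F3) are also part of the background in~\cite{SW}. We need (F3) only for finitely many short rings.

\section{Stability of a canonical parent Hamiltonian}

The following is \cite[Theorem~2]{SW}, with its conclusions written out.

\begin{theorem}\label{thm:main}
Assume (G1), let $L>L_0$ and fix a range $\rho$. There are $\beta,\gamma,C>0$ and $\epsilon<1$ such that the following holds for every Hermitian perturbation of range $\rho$ with $\|\Phi\|\leq\beta$.
\begin{enumerate}
\item On every ring with $N\geq2L_0$, the Hamiltonian $H_\Lambda+\Phi_\Lambda$ has a non-degenerate ground state $\psi_\Lambda$ and a spectral gap of at least $\gamma$.
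\item For every local observable $B$ the limit $\omega(B)=\lim_{\Lambda\to\bZ}\bra{\psi_\Lambda}B\ket{\psi_\Lambda}$ exists.
\item If $B$ and $B'$ act on finite sets $I,I'\subset\bZ$, then
\[
|\omega(BB')-\omega(B)\omega(B')|\leq C^{|I|+|I'|}\,\epsilon^{\dist(I,I')}\,\|B\|\,\|B'\| .
\]
\item If $\Phi$ depends analytically on some parameters within the allowed range, then so does $\omega(B)$ for every local $B$.
\end{enumerate}
\end{theorem}

Analyticity of $\Phi$ refers to the norm $\|\Phi\|$. For a translation invariant perturbation it just means that the matrix $\phi_0$ is analytic. The extension given in \cite[Corollary~3]{SW} comes with the same proof.

\begin{corollary}\label{cor:nn}
Let $\hat H_\Lambda=\sum_k\hat h_{k,k+1}$ be translation invariant, and suppose that for some $c_1,c_2>0$
\[
c_1(\id-G_L)\leq\sum_{k=1}^{L-1}\hat h_{k,k+1}\leq c_2(\id-G_L).
\]
Then Theorem~\ref{thm:main} holds with $\hat H_\Lambda$ in place of $H_\Lambda$.
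\end{corollary}

The AKLT chain is an example, with $L=3$.

\section{Proof of Stability}

\subsection{Outline of the proof}

\begin{enumerate}
\item After blocking, the Hamiltonian takes the form $Q-R-V$. Here $Q$ counts excitations above a product vector, $R$ cannot remove an excitation without leaving one nearby, and the terms of $V$ are small (Lemmas~\ref{lem:blocks} and~\ref{lem:normal}).
\item We divide space-time into cells. The total amplitude of the histories that visit a given set of cells is exponentially small in the size of that set (Proposition~\ref{prop:core}, by way of Lemma~\ref{lem:chernoff}).
\item Expectations therefore depend only weakly on distant cells (Lemma~\ref{lem:polymer}). In the time direction this gives uniqueness and the gap. In the space direction it gives the other conclusions.
\end{enumerate}

\subsection{Some Lemmas}

Let $\varphi=\sum_a\sqrt{\xi_a}\ket{aa}\in\bC^D\otimes\bC^D$. In a space that contains $\bC^D$, let $p$ be the projector onto $\bC^D$. The second part of the first lemma is a crude version of the overlapping-interval gap estimates of~\cite{FNW,Nac}.

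\begin{lemma}\label{lem:blocks}
\begin{enumerate}
\item For all large $n$ there is a unitary identification $(\bC^d)^{\otimes n}=\cL\otimes\cR$, with $\bC^D\subset\cL$ and $\bC^D\subset\cR$, such that for two adjacent blocks of lengths $n_1,n_2\geq\ell$
\begin{equation}\label{eq:two}
G_{n_1+n_2}=p\otimes\proj\varphi\varphi\otimes p+\cO(\theta^\ell)\qquad\text{on }\cL_1\otimes(\cR_1\otimes\cL_2)\otimes\cR_2 .
\end{equation}
\item There is a $\gamma_0>0$ such that $H_{[1,n]}\geq\gamma_0n^{-5}(\id-G_n)$ for all $n\geq L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Define $J_n:\bC^D\otimes\bC^D\to(\bC^d)^{\otimes n}$ by $J_n\ket{ab}=\xi_b^{-1/2}\sum_{\mathbf i}\bra aA_{\mathbf i}\ket b\,\ket{\mathbf i}$. Its range is $\cG_n$, and by (F1)
\[
\bra{a'b'}J_n^\dagger J_n\ket{ab}=(\xi_b\xi_{b'})^{-1/2}\bra a\cT^n(\proj b{b'})\ket{a'}=\delta_{aa'}\delta_{bb'}+\cO(\theta^n).
\]
So for large $n$ the isometry $W_n=J_n(J_n^\dagger J_n)^{-1/2}$ satisfies $W_n=J_n+\cO(\theta^n)$ and $W_nW_n^\dagger=G_n$. Take $\cL$ and $\cR$ of dimensions $d^{\lfloor n/2\rfloor}$ and $d^{\lceil n/2\rceil}$, and choose the identification so that $W_n$ becomes the inclusion $\bC^D\otimes\bC^D\subset\cL\otimes\cR$. The rule for multiplying matrices reads
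\[
J_{n_1+n_2}\ket{ab}=(J_{n_1}\otimes J_{n_2})\,(\ket a\otimes\varphi\otimes\ket b).
\]
Replacing each $J$ by $W$ gives~\eqref{eq:two}.

For the second part, cut a long chain into three blocks whose lengths differ by at most one. Label operators by the blocks they act on. The projectors $G_{12}$ and $G_{23}$ are within $\cO(\theta^{n/3})$ of the projectors $P_{12}$ and $P_{23}$ given by~\eqref{eq:two}. In the same way $G_{123}$ is within $\cO(\theta^{n/3})$ of
\[
p\otimes\proj\varphi\varphi\otimes\proj\varphi\varphi\otimes p=P_{12}P_{23}=P_{23}P_{12}.
\]
Commuting projectors satisfy $(\id-P_{12})+(\id-P_{23})\geq\id-P_{12}P_{23}$. Hence
\[
(\id-G_{12})+(\id-G_{23})\geq\id-G_{123}-\cO(\theta^{n/3}).
\]
The left side vanishes on the range of $G_{123}$, so for large $n$ it is at least $\frac12(\id-G_{123})$. Since $2H_{123}\geq H_{12}+H_{23}$, it follows from (F2) that the gap of $H_{123}$ is at least a quarter of the smaller of the gaps of $H_{12}$ and $H_{23}$. These two chains have at most $3n/4$ sites, and $(4/3)^5>4$. The claim follows by induction on $n$, with $\gamma_0$ chosen to cover the finitely many initial lengths.
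\end{proof}

Now cut the ring into at least three blocks $\Lambda_x$ with lengths in $[\ell,2\ell)$. We call the space $\cR_x\otimes\cL_{x+1}$ the \emph{bond} $x$. The Hilbert space of the ring is the tensor product of the bonds. Put
\[
\Omega=\bigotimes_x\varphi,\qquad q_x=\id-\proj\varphi\varphi\ \text{ on bond }x,\qquad Q=\sum_xq_x,\qquad \pi_x=\prod_{|y-x|\leq1}(\id-q_y).
\]

\begin{lemma}\label{lem:normal}
Given $\rho$ and $\delta>0$, there are $\ell$, $g\in(0,1)$ and $\beta>0$ with the following property. For every perturbation of range $\rho$ with $\|\Phi\|\leq2\beta$, Hermitian or not,
\[
H_\Lambda+\Phi_\Lambda=12\ell K+\mathrm{const},\qquad K=Q-R-V,\qquad R=\sum_xr_x,\qquad V=\sum_xv_x,
\]
where $r_x$ and $v_x$ act on the bonds $x-1,x,x+1$ and
\begin{align}
\pi_xr_x&=0, & 0\leq R&\leq(1-g)Q,\label{eq:R}\\
\pi_xv_x\pi_x&=0, & \|v_x\|&\leq\delta g^2.\label{eq:V}
\end{align}
\end{lemma}

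\begin{proof}
Let $\ell\geq\max\{L,\rho\}$ be large. Write $H_\Lambda=\sum_xH_x$, where $H_x$ is the sum of the $h_k$ supported in $\Lambda_x\cup\Lambda_{x+1}$, and those supported in a single block get weight $\frac12$. Then $\|H_x\|\leq4\ell$. Let $G$ be the projector onto the kernel of $H_x$, and let $P_x=G+\cO(\theta^\ell)$ be the projector given by~\eqref{eq:two}. Its form shows that
\begin{equation}\label{eq:P}
q_x\leq\id-P_x\leq\id-\pi_x\leq q_{x-1}+q_x+q_{x+1}.
\end{equation}
Put $H_x'=(\id-P_x)H_x(\id-P_x)$. As $H_xG=0$, we have $H_x'-H_x=\cO(\ell\theta^\ell)$. Lemma~\ref{lem:blocks} gives $H_x\geq\frac12\gamma_0(4\ell)^{-5}(\id-G)$, and for large $\ell$ we have $(\id-P_x)(\id-G)(\id-P_x)\geq\frac12(\id-P_x)$. With~\eqref{eq:P} this yields
\[
g\,q_x\leq\frac{H_x'}{12\ell}\leq\frac{q_{x-1}+q_x+q_{x+1}}3,\qquad g=\frac{\gamma_0}{48\ell\,(4\ell)^5}.
\]
Therefore $r_x=\frac13(q_{x-1}+q_x+q_{x+1})-H_x'/(12\ell)$ satisfies~\eqref{eq:R}. Let $v_x$ be the operator
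\[
\frac1{12\ell}\Big(H_x'-H_x-\sum_{k\in\Lambda_x}\phi_k\Big)
\]
minus its expectation in $\Omega$. Then $\pi_xv_x\pi_x=0$ and $\|v_x\|\leq\cO(\theta^\ell)+\beta$. Since $g$ is only polynomially small in $\ell$, we can fix $\ell$ so that the first term is at most $\delta g^2/2$. Take $\beta=\delta g^2/2$.
\end{proof}

The next lemma is Chernoff's bound for a complex measure. It is an instance of the Phragm\'en--Lindel\"of principle.

\begin{lemma}\label{lem:chernoff}
Let $a>0$ and $\sigma_0\in\mathbb R$. Let $\mu$ be a complex measure on $[\sigma_0,\infty)$ with $\int e^{a\sigma}\,d|\mu|(\sigma)<\infty$. Then
\[
\Big|\int d\mu\Big|\leq e^{-a\sigma_0}\sup_{\re\zeta=a}\Big|\int e^{\zeta\sigma}\,d\mu(\sigma)\Big|.
\]
\end{lemma}

\begin{proof}
The probability density $a/(\pi(a^2+y^2))$ has Fourier transform $e^{-a|t|}$. Hence, for $\sigma\geq\sigma_0$,
\[
1=\int_{\mathbb R}e^{(a+iy)(\sigma-\sigma_0)}\,\frac{a\,dy}{\pi(a^2+y^2)} .
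\]
Integrate against $\mu$ and exchange the integrals.
\end{proof}

The last lemma is all we need from the theory of polymer models, and its content is standard. The proof combines Dobrushin's induction~\cite{Dob}, an exchange argument in the manner of~\cite{vdB}, and the known passage from absence of zeros to locality~\cite{HMS,Reg}. In a graph, $Y^s$ denotes the set of vertices within distance $s$ of $Y$. Two sets are \emph{separated} if their distance is at least two.

\begin{lemma}\label{lem:polymer}
Let $\bX$ be a finite graph of degree at most $8$, let $S\subset\bX$ and put $\varepsilon=2^{-18}$. Let $w(Y)$ for $Y\subset\bX$ and $w'(Y)$ for $Y\subset\bX\setminus S$ be complex numbers with $w(\emptyset)=1$ and
\begin{align*}
|w(Y)|&\leq\varepsilon^{|Y|}, & w(Y\cup U)&=w(Y)w(U)&&\text{if $U$ is separated from $Y$},\\
|w'(Y)|&\leq b\,\varepsilon^{|Y|}, & w'(Y\cup U)&=w'(Y)w(U)&&\text{if $U$ is separated from $S\cup Y$}.
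\end{align*}
Then for $S\subset\Gamma\subset\bX$ the ratio $f(\Gamma)=\sum_{Y\subset\Gamma\setminus S}w'(Y)\big/\sum_{Y\subset\Gamma}w(Y)$ has a non-zero denominator, and for all integers $s\geq0$
\[
|f(\Gamma)|\leq2^{13|S|}\,b,\qquad |f(\bX)-f(S^s)|\leq2^{13|S|+1-s}\,b .
\]
\end{lemma}

\begin{proof}
Multiply all weights by $z^{|Y|}$ with $|z|\leq2$. Call the resulting numerator $Z'(\Gamma)$ and denominator $Z(\Gamma)$; the latter makes sense for every $\Gamma$. A connected set of $k$ vertices containing a vertex $c$ is traced by a walk of length $2(k-1)$ from $c$. So there are at most $64^k$ such sets, and
\begin{equation}\label{eq:count}
\sum_{Y\ni c\text{ connected}}(2^{10}\varepsilon)^{|Y|}\leq\sum_{k\geq1}4^{-k}=\frac13 .
\end{equation}

We show by induction on $|\Gamma|$ that $|Z(\Gamma\setminus\{c\})|\leq2|Z(\Gamma)|$ for $c\in\Gamma$. As $Z(\emptyset)=1$, this implies $Z(\Gamma)\neq0$. Splitting off the component of $c$ gives
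\[
Z(\Gamma)-Z(\Gamma\setminus\{c\})=\sum_{c\in Y\subset\Gamma,\ Y\text{ connected}}z^{|Y|}w(Y)\,Z(\Gamma\setminus Y^1).
\]
Since $|Y^1|\leq9|Y|$, the induction hypothesis gives $|Z(\Gamma\setminus Y^1)|\leq2^{9|Y|}|Z(\Gamma\setminus\{c\})|$. By~\eqref{eq:count} the right side has modulus at most $\frac13|Z(\Gamma\setminus\{c\})|$, which closes the induction.

Likewise $Z'(\Gamma)=\sum_Yz^{|Y|}w'(Y)Z(\Gamma\setminus(S\cup Y)^1)$. Here $Y\subset\Gamma\setminus S$, and each component of $Y$ contains one of the at most $8|S|$ neighbours of $S$. Hence
\[
|Z'(\Gamma)/Z(\Gamma)|\leq b\,2^{9|S|}\sum_Y(2^{10}\varepsilon)^{|Y|}\leq b\,2^{9|S|}(4/3)^{8|S|}\leq2^{13|S|}\,b .
\]

Finally, expand $Z'(\bX)Z(S^s)$ and $Z'(S^s)Z(\bX)$ into terms $z^{|Y|+|U|}w'(Y)w(U)$. If $|Y|+|U|<s$, there is a least $i\in\{1,\dots,s\}$ such that no vertex of $Y\cup U$ has distance $i$ from $S$. Exchange the parts of $Y$ and $U$ at distance greater than $i$. This preserves the union $Y\cup U$ and the weight, and it matches these terms of the two products bijectively. So $Z'(\bX)/Z(\bX)-Z'(S^s)/Z(S^s)$ vanishes to order at least $s$ at $z=0$. It is holomorphic and bounded by $2^{13|S|+1}b$ for $|z|\leq2$. The Schwarz lemma at $z=1$ finishes the proof.
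\end{proof}

\subsection{The core argument}\label{sec:core}

We make no attempt to optimize constants. Apply Lemma~\ref{lem:normal} with $\delta=e^{-150}$ and put
\[
m=2\lceil200/g\rceil,\qquad\text{so that}\qquad400\leq gm\leq402 .
\]

\paragraph{Cells.}
Let $N\geq3m\ell$. Starting at the first multiple of $m\ell$ in $\Lambda$, go once round the ring and cut off blocks of $\ell$ sites, letting the last block absorb the remainder. Group the bonds in the same way into \emph{columns} of $m$ bonds; the last column has at least $m$ and fewer than $2m$. With this choice the blocks, the columns and the operators $r_x,v_x$ in any fixed region do not depend on $\Lambda$ once $\Lambda$ is large.

Divide the time interval $[-mM,mM)$ into \emph{rows} $[jm,(j+1)m)$, $-M\leq j<M$. A \emph{cell} is the product of a column and a row. Two distinct cells are adjacent if they touch, possibly at a corner. This defines a graph $\bX$ of degree at most $8$. For $\Gamma\subset\bX$, let $\Gamma_j$ be the set of bonds covered by the cells of $\Gamma$ in row $j$, and let $\Pi_j=\prod_{x\notin\Gamma_j}(\id-q_x)$.

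An \emph{insertion} on $S\subset\bX$ is a sequence $\bB=(B_j)$, where $B_j$ acts on the bonds $S_j$, $\|B_j\|\leq1$, and $B_j=\id$ if $S_j$ is empty. For $\Gamma\supset S$ define
\begin{equation}\label{eq:Z}
Z_\bB(\Gamma)=\bra\Omega\prod_j\big(e^{-m\Pi_jK\Pi_j}\,\Pi_jB_j\big)\ket\Omega ,
\end{equation}
with later rows to the left. This is the imaginary-time evolution with excitations confined to $\Gamma$. We drop the subscript $\bB$ when $S=\emptyset$. Note that $Z(\emptyset)=1$.

If $\Gamma\supset S$ and $\Gamma'\supset S'$ are separated, and $\bB\bB'=(B_jB_j')$, then
\begin{equation}\label{eq:factor}
Z_{\bB\bB'}(\Gamma\cup\Gamma')=Z_\bB(\Gamma)\,Z_{\bB'}(\Gamma').
\end{equation}
Indeed, no term of $K$ meets both $\Gamma_j$ and $\Gamma_j'$. By~\eqref{eq:R} and~\eqref{eq:V}, a term that meets neither is compressed to zero. So the evolution in each row is a tensor product. Moreover $\Gamma_j\cup\Gamma_{j+1}$ is disjoint from $\Gamma'_j\cup\Gamma'_{j+1}$, and the projectors are products over bonds. By induction on $j$, the vector obtained after row $j$ is thus the tensor product of the vector for $\Gamma$ on $\Gamma_j$, the vector for $\Gamma'$ on $\Gamma_j'$, and copies of $\varphi$ elsewhere.

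\paragraph{Histories.}
For a set $X$ of bonds let $E_X=\prod_{x\in X}q_x\prod_{x\notin X}(\id-q_x)$, so that $QE_X=|X|E_X$. Expand each exponential in $Z_\bB(\bX)$ by the Dyson series
\[
e^{-mK}=\sum_{k\geq0}\int_{0<t_1<\dots<t_k<m}e^{-(m-t_k)Q}(R+V)\cdots(R+V)\,e^{-t_1Q}\,dt .
\]
Split $R+V$ into its local terms and insert $\id=\sum_XE_X$ next to every exponential. The result is a sum and integral over \emph{histories}. A history consists of finitely many \emph{jumps}, each with a time and a label $r_y$ or $v_y$, together with a step function $t\mapsto X_t$, the set of excited bonds. Its amplitude is $e^{-\int|X_t|\,dt}$ times the expectation in $\Omega$ of the time-ordered product of its projectors, jump operators and insertions.

We keep only histories with non-zero amplitude. They have three properties.
\begin{itemize}
\item[(a)] A bond enters or leaves $X_t$ only when a jump or an insertion acts on it.
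\item[(b)] Just after a jump $r_y$, one of the bonds $y-1,y,y+1$ is excited, because $\pi_yr_y=0$.
\item[(c)] The final value of $X_t$ is empty.
\end{itemize}
A history \emph{visits} a cell if the cell contains a point $(x,t)$ with $x\in X_t$. Now $\Pi_jE_X$ equals $E_X$ if $X\subset\Gamma_j$ and vanishes otherwise. So the same expansion shows that $Z_\bB(\Gamma)$ is the total amplitude of the histories that visit only cells of $\Gamma$. Let $w_\bB(Y)$ be the total amplitude of those whose visited cells outside $S$ form exactly the set $Y$. Then, by inclusion--exclusion,
\begin{equation}\label{eq:moebius}
Z_\bB(\Gamma)=\sum_{Y\subset\Gamma\setminus S}w_\bB(Y),\qquad
w_\bB(Y)=\sum_{U\subset Y}(-1)^{|Y\setminus U|}Z_\bB(S\cup U).
\end{equation}
By~\eqref{eq:factor} and the second formula, $w$ and $w'=w_\bB$ factorize as Lemma~\ref{lem:polymer} requires. It remains to show that they are small.

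\begin{proposition}\label{prop:core}
For every insertion on $S$ and every $Y\subset\bX\setminus S$ we have $|w_\bB(Y)|\leq e^{120|S|}\,2^{-18|Y|}$.
\end{proposition}

\begin{proof}
Define the \emph{cost} of a history by
\[
\sigma=\int|X_t|\,dt+2\,\#\{r\text{-jumps}\}+m\,\#\{v\text{-jumps}\}.
\]
We locate a jump $r_y$ or $v_y$ at time $t$ at the point $(y,t)$. The cost is then a sum of non-negative contributions from the cells.

\emph{Histories that visit many cells are expensive.} Consider a history counted in $w_\bB(Y)$ and a cell $c\in Y$ that is not adjacent to $S$. Pick an excited point in $c$ and follow its bond forward in time. Whenever an $r$-jump acts on the bond being followed, use (b) to pass to an excited bond in the support of that jump. Each such move has length at most two. Stop as soon as time $m$ has elapsed, or $m/2$ moves have been made, or a $v$-jump acts on the bond being followed.

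The path and the jumps acting on it stay within distance $m$ of the starting point, in space and in time. They therefore lie in $c$ and its neighbours, where no insertion acts. By (a) the bond being followed is excited until we stop, and so by (c) we do stop before the history ends. Each of the three stopping rules exhibits a cost of at least $m$ in $c$ and its neighbours. There are at least $|Y|-8|S|$ choices of $c$, and each cell is counted for at most nine of them. Hence
\begin{equation}\label{eq:cost}
\sigma\geq\sigma_0:=\frac m9\,\big(|Y|-8|S|\big).
\end{equation}

\emph{The weighted sum is bounded.} Multiply every amplitude by $e^{\zeta\sigma}$. The series still converges absolutely, because all spaces are finite-dimensional and $k$ time integrations give a factor $1/k!$. It is the series obtained by replacing $K$ with
\[
K_\zeta=(1-\zeta)Q-e^{2\zeta}R-e^{m\zeta}V .
\]
Thus~\eqref{eq:Z} and~\eqref{eq:moebius} hold for the weighted sums $Z_\bB(\Gamma;\zeta)$ and $w_\bB(Y;\zeta)$, with $K_\zeta$ in place of $K$. Let $\re\zeta=g/3$, and write $\re T=(T+T^\dagger)/2$ for an operator $T$. By~\eqref{eq:R},
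\begin{equation}\label{eq:accretive}
\re\big[(1-\zeta)Q-e^{2\zeta}R\big]\geq\big[1-g/3-e^{2g/3}(1-g)\big]Q\geq0,
\end{equation}
since $(1-g/3)e^{-2g/3}\geq(1-g/3)(1-2g/3)\geq1-g$. By~\eqref{eq:V}, $\Pi_jv_x\Pi_j=0$ unless $v_x$ meets $\Gamma_j$. If $\Gamma$ has $n_j$ cells in row $j$, at most $3mn_j$ terms do so. Hence
\[
m\re(\Pi_jK_\zeta\Pi_j)\geq-3(gm)^2e^{gm/3}\delta\,n_j\geq-n_j\ln2 .
\]
Now $\re T\geq-\eta$ implies $\|e^{-T}\|\leq e^\eta$, as one sees by differentiating $\|e^{-tT}u\|^2$. So~\eqref{eq:Z} gives $|Z_\bB(\Gamma;\zeta)|\leq2^{|\Gamma|}$, and~\eqref{eq:moebius} gives
\begin{equation}\label{eq:crude}
|w_\bB(Y;\zeta)|\leq2^{|S|}3^{|Y|}\qquad\text{whenever }\re\zeta=g/3 .
\end{equation}

\emph{Conclusion.} Let $\mu$ assign to a Borel set of reals the total amplitude of the histories counted in $w_\bB(Y)$ whose cost lies in that set. Lemma~\ref{lem:chernoff} with $a=g/3$, together with~\eqref{eq:cost} and~\eqref{eq:crude}, yields
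\[
|w_\bB(Y)|\leq\big(2e^{8gm/27}\big)^{|S|}\big(3e^{-gm/27}\big)^{|Y|}\leq e^{120|S|}\,2^{-18|Y|}.\qedhere
\]
\end{proof}

Write $\langle\bB\rangle_\Gamma=Z_\bB(\Gamma)/Z(\Gamma)$, $\langle\bB\rangle=\langle\bB\rangle_\bX$ and $C_0=2^{13}e^{120}$. Lemma~\ref{lem:polymer} now shows that $Z(\Gamma)\neq0$ and
\begin{equation}\label{eq:local}
|\langle\bB\rangle_\Gamma|\leq C_0^{|S|},\qquad
\big|\langle\bB\rangle-\langle\bB\rangle_{S^s}\big|\leq2\,C_0^{|S|}\,2^{-s}.
\end{equation}
These bounds are uniform in $\Lambda$, in $M$ and in the complex perturbation $\Phi$ with $\|\Phi\|\leq2\beta$. If $\dist(S,S')\geq2s+2$, then $S^s$ and $(S')^s$ are separated, and~\eqref{eq:factor} gives $\langle\bB\bB'\rangle_{(S\cup S')^s}=\langle\bB\rangle_{S^s}\langle\bB'\rangle_{(S')^s}$. Applying~\eqref{eq:local} to these three ratios, we get
\begin{equation}\label{eq:cluster}
\big|\langle\bB\bB'\rangle-\langle\bB\rangle\langle\bB'\rangle\big|\leq6\,C_0^{|S|+|S'|}\,2^{-s}\qquad\text{if }\dist(S,S')\geq2s+2 .
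\end{equation}

\subsection{Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:nn}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{1.} First let $N\geq3m\ell$. The operator $K$ is Hermitian. Let $E$ be its least eigenvalue whose eigenspace is not orthogonal to $\Omega$, and let $\psi$ be the normalized projection of $\Omega$ onto that eigenspace. As $t\to\infty$, the vector $e^{-t(K-E)}\Omega$ converges to a non-zero multiple of $\psi$.

Let $\chi\perp\psi$ be any unit eigenvector of $K$, with eigenvalue $E'$. Take $S$ to be all of row $0$ with $B_0=\proj\chi\psi$, and $S'$ to be all of row $j=2s+2$ with $B'_j=\proj\psi\chi$. As $M\to\infty$ we have $\langle\bB\rangle\to\bra\psi B_0\ket\psi=0$ and
\[
\langle\bB\bB'\rangle=\frac{\bra\Omega e^{-m(M-j)K}\,B_j'\,e^{-mjK}\,B_0\,e^{-mMK}\ket\Omega}{\bra\Omega e^{-2mMK}\ket\Omega}\longrightarrow e^{-mj(E'-E)} .
\]
So~\eqref{eq:cluster} gives $e^{-m(2s+2)(E'-E)}\leq6\,C_0^{2N}2^{-s}$ for every $s$. Letting $s\to\infty$ at fixed $N$, we find $E'-E\geq(\ln2)/(2m)$. Thus $\psi_\Lambda=\psi$ is the unique ground state, and the gap of $H_\Lambda+\Phi_\Lambda$ is at least $6\ell(\ln2)/m$.

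For the finitely many lengths $2L_0\leq N<3m\ell$, (F3) gives a unique ground state of $H_\Lambda$ with a gap of at least some $\gamma'>0$. Decrease $\beta$ so that $3m\ell\beta\leq\gamma'/4$. Then no eigenvalue moves by more than $\gamma'/4$, so the ground state stays unique and the gap is at least $\gamma'/2$.

\emph{2.} Let $B$ act on a non-empty finite set $I$, with $\|B\|\leq1$. Each block is shared by two bonds, so $B$ defines an insertion $\bB$ on a set $S$ of at most $2|I|$ cells in row $0$. For fixed $s$, the number $\omega_s(B)=\langle\bB\rangle_{S^s}$ does not depend on $\Lambda$ or $M$ once both are large. By~\eqref{eq:local} the sequence $\omega_s(B)$ is Cauchy, uniformly over complex $\Phi$ with $\|\Phi\|\leq2\beta$. Call its limit $\omega(B)$. For Hermitian $\Phi$, letting $M\to\infty$ in~\eqref{eq:local} gives
\[
\big|\bra{\psi_\Lambda}B\ket{\psi_\Lambda}-\omega_s(B)\big|\leq2\,C_0^{2|I|}\,2^{-s}
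\]
for all large $\Lambda$. Hence $\bra{\psi_\Lambda}B\ket{\psi_\Lambda}\to\omega(B)$.

\emph{3.} Let $\|B\|,\|B'\|\leq1$ and $t=\dist(I,I')$. For large $\Lambda$ the corresponding sets of cells have distance at least $t/(m\ell)-2$. If $s=\lfloor t/(2m\ell)\rfloor-2$ is non-negative, let $M\to\infty$ and then $\Lambda\to\bZ$ in~\eqref{eq:cluster}. This gives
\[
|\omega(BB')-\omega(B)\omega(B')|\leq48\,C_0^{2|I|+2|I'|}\,2^{-t/(2m\ell)} .
\]
If $s<0$, the same bound holds because the left side is at most $2$.

\emph{4.} Near any parameter value, $\Phi$ extends holomorphically to a complex neighbourhood on which $\|\Phi\|\leq2\beta$. The operators $v_x$ are affine in $\Phi$, and the $r_x$ do not depend on it. By~\eqref{eq:Z}, $\omega_s(B)$ is therefore a ratio of holomorphic functions on this neighbourhood, with a denominator that does not vanish. The uniform limit $\omega(B)$ is holomorphic as well.
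\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:nn}]
The proof above, including (F2) and (F3), uses only that $0\leq h\leq\id$ and $\ker h=\cG_L$. Both hold for $h=c_2^{-1}\sum_{k=1}^{L-1}\hat h_{k,k+1}$. With this choice $\hat H_\Lambda=\frac{c_2}{L-1}\sum_{k\in\Lambda}h_k$, and it remains to rescale $\beta$ and $\gamma$.
\end{proof}

\section{Discussion}

The obstacle to a perturbation theory around a parent Hamiltonian is the term $R$, which can be almost as large as $Q$. Bounding the Dyson series term by term would lose the inequality $R\leq(1-g)Q$. Lemma~\ref{lem:chernoff} avoids this loss. Individual histories are inspected only to find the smallest possible cost, in~\eqref{eq:cost}. Their amplitudes are estimated only after resummation, where the operator inequality is available, in~\eqref{eq:accretive}. This is why one estimate can replace the three bounds in the proof of \cite[Theorem~2]{YAR}.

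The reduction to a product vector is also lighter than in~\cite{SW}. The polar decomposition of $J_n$ takes the place of the continuity of Stinespring dilations and the perturbation bounds for pseudo-inverses. Szehr and Wolf note that a sub-exponentially decaying local gap would be enough, and Lemma~\ref{lem:blocks} supplies one from the same computation. In particular, the case $\Phi=0$ of Theorem~\ref{thm:main} reproves the uniform gap of $H_\Lambda$.

The argument has limits. The admissible $\beta$ is far too small for numerical use. Like Theorem~2 of~\cite{SW}, our result concerns rings and perturbations of finite range. For decaying interactions and degenerate ground spaces we refer to~\cite{MZ,NSY}, and for unbounded interactions to~\cite{YAR}.

\end{document}
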